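\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\psh}{{\rm PSH}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\Trop}{{\rm Trop}}
\newcommand{\vep}{\varepsilon}

\title{On the range of the Monge--Amp\`ere operator on tropical K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\theta)$ be a compact tropical K\"ahler variety of dimension $d$. We determine when the Calabi--Yau theorem holds on $X$, settling a conjecture of Amini, Piquerez and Wu. First, we show that the Monge--Amp\`ere equation is solvable for all compactly supported measures exactly when the open part of $X$ is locally the product of $\RR^{d-1}$ and a curve whose edges satisfy a single linear relation. Second, in every other case the range of the Monge--Amp\`ere operator is nowhere dense. The main ingredient is a theorem on positive linear relations among the vectors of an arbitrary tropical fan. As an application, the equation is generically unsolvable on every tropicalization of a Calabi--Yau variety of dimension at least two.
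\end{abstract}

\section{Introduction and main results}

Yau's theorem \cite{Yau} prescribes the volume form of a K\"ahler metric in a given class. Its variational proof \cite{BBGZ} rests on the \emph{orthogonality property}: the Monge--Amp\`ere measure of a plurisubharmonic envelope is carried by the set where the envelope touches the obstacle. The same property is the key to the non-Archimedean Calabi--Yau theorem of Boucksom, Favre and Jonsson \cite{BFJ}.

Non-Archimedean potentials are hard to describe, and one would like to find them on a single polyhedral space. Motivated by the SYZ conjecture, this was carried out for certain hypersurfaces in \cite{HJMM,Li}, while Andreasson and Hultgren \cite{AH} found many hypersurfaces for which the resulting equation has no solution. Convex functions on general polyhedral spaces were studied in \cite{BBS}, and their Monge--Amp\`ere measures by Botero, Mazzon and Pille-Schneider \cite{BMP}. The latter authors showed that orthogonality can fail on graphs and that it holds on those they call polyhedrally smooth. They asked for a version of this condition in higher dimensions.

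Recently, Amini, Piquerez and Wu \cite{APW} developed pluripotential theory on an arbitrary compact tropical variety $X$ with a K\"ahler form $\theta$. For a probability measure $\mu$ with compact support in the open part $X_o$ of $X$, they consider the equation
\begin{equation}\label{eq: MA}
\MA(\varphi)=\mu,\qquad \varphi\in\psh(X,\theta).
\end{equation}
Definitions are recalled in Section \ref{sect: prelim}. They prove that solutions are unique up to constants, and that solutions exist if $X_o$ is locally the product of $\RR^{d-1}$ and a matroidal curve, where $d=\dim X$ \cite[Theorems B and D]{APW}. They also prove that some $\mu$ has no solution if $d\geq2$ and the stars of the faces of codimension two satisfy a genericity condition \cite[Theorem C]{APW}. They conjecture that the hypothesis of their existence theorem is necessary.

We call a one-dimensional tropical fan a \emph{circuit} if the balancing condition is, up to a scalar, the only linear relation among the primitive vectors of its rays. A line is a circuit with two rays. A \emph{book} is the product of $\RR^{d-1}$ and a circuit. Our first result is the following.

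\begin{theorem}\label{thm: main}
Let $X$ be a compact connected tropical variety of dimension $d\geq 1$, and let $\theta$ be a K\"ahler form on $X$. The following are equivalent:\\
(i) equation \eqref{eq: MA} has a solution for every probability measure $\mu$ with compact support in $X_o$;\\
(ii) $(X,\theta)$ has the orthogonality property;\\
(iii) the local fan of $X$ at every point of $X_o$ is a book.
\end{theorem}

Matroidal curves are circuits, and every circuit is mapped onto a matroidal one by a real linear isomorphism. This isomorphism need not be integral, as shown by the rays $(1,0),(0,1),(-1,-2)$ with weights $1,2,1$. Thus Theorem \ref{thm: main} proves the conjecture of \cite{APW} with ``matroidal'' understood over $\RR$, and shows that the lattice plays no role. For locally matroidal $X$ the two readings agree (Corollary \ref{cor: manifolds}).

The implication (ii)$\Rightarrow$(i), as well as (iii)$\Rightarrow$(ii) for matroidal curves, is due to \cite{APW}. The main point is (i)$\Rightarrow$(iii), which we prove in a stronger form:

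\begin{theorem}\label{thm: nowhere dense}
Suppose that the local fan of $X$ at some point of $X_o$ is not a book. Then the set $\{\MA(\varphi):\varphi\in\psh(X,\theta)\}$ is nowhere dense in the space of probability measures on $X$, equipped with the weak topology.
\end{theorem}

In particular, every probability measure is then a limit of measures for which \eqref{eq: MA} has no solution. These can be chosen with finite support in $X_o$, or with smooth compactly supported densities on the maximal faces.

The obstruction we use was identified in \cite{APW}: a potential whose Monge--Amp\`ere measure has an atom at a point where the potential is not strictly convex. The problem is to construct one on every fan that is not a book. A \emph{positive relation} on a fan $\Sigma$ is a nonempty finite family of nonzero rational vectors of $\Sigma$ with sum zero. It is \emph{transverse} if its linear span meets the linear span of some maximal cone of $\Sigma$ only at the origin.

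\begin{theorem}\label{thm: fans}
Let $\Sigma$ be a tropical fan of dimension $d$ whose lineality space has dimension at most $d-2$. Then $\Sigma$ has a transverse positive relation.
\end{theorem}

The product of two tropical lines illustrates the argument. Let $L\subset\RR^2$ have rays $e_0,e_1,e_2$, with $e_0+e_1+e_2=0$. The obvious relation $(e_i,0)$ on $L\times L$ is not transverse, but the diagonal relation $(e_i,e_i)$ is. It lies in the kernel of $\pi(a,b)=a-b$, which maps $L\times L$ onto $\RR^2$. So the convex function $\max(0,\pi_1,\pi_2)$ has a Monge--Amp\`ere atom at the origin, although it vanishes at three points whose barycenter is the origin. Moving the atom to these three points produces a measure that violates the comparison principle. In the general case we start from a relation of least rank. If it is not transverse, its span fibers $\Sigma$ over a curve, and we construct an analogue of the diagonal.

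\paragraph{Organization of the paper.} Section \ref{sect: prelim} collects the background and a few preliminary lemmas. Theorem \ref{thm: fans} is proved in Section \ref{sect: fans} and Theorem \ref{thm: nowhere dense} in Section \ref{sect: nowhere}. In Section \ref{sect: books} we compute Monge--Amp\`ere measures on books and prove Theorem \ref{thm: main}. Section \ref{sect: appl} contains applications to tropical manifolds and to tropicalizations.

\section{Pluripotential theory on tropical varieties}\label{sect: prelim}

\subsection{Tropical cycles}

Let $V$ be a real vector space with a lattice. A \emph{tropical cycle} of dimension $d$ in $V$ is a nonempty finite rational polyhedral complex of pure dimension $d$, with positive integer weights on its maximal cells, that satisfies the balancing condition. We identify cycles having a common subdivision, and use the same letter for a cycle and its support. A \emph{tropical fan} is a cycle whose cells are cones, which we take to be pointed. For a cell $\sigma$, we denote by $L_\sigma$ the vector space parallel to its affine span.

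We use the intersection theory of \cite{AR}. Products of tropical cycles are tropical cycles, and cycles can be pushed forward by integral affine maps. A piecewise affine function $u$ on a cycle $Y$ has a divisor $u\cdot Y$. This operation is local, linear in $u$ and in $Y$, and satisfies the projection formula. If $\dim Y=d$, we regard $u^d\cdot Y$ as a finite combination of Dirac masses.

We will also slice cycles. Let $H=\{\ell=0\}$ be a rational affine hyperplane that contains no cell of dimension $\geq d-1$ and meets the interior of some maximal cell. Then $\max(\ell,0)\cdot Y$ is a tropical cycle of dimension $d-1$, the \emph{slice} of $Y$ by $H$. Its maximal cells are the sets $\sigma\cap H$, where $\sigma$ is a maximal cell whose interior meets $H$.

The next two facts are standard.

\begin{lemma}\label{lem: onto}
Let $\pi$ be a rational affine map from a tropical cycle $Y$ to an affine space $A$. If the image of some cell has nonempty interior in $A$, then $\pi(Y)=A$.
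\end{lemma}

\begin{proof}
We can assume that this cell $\sigma$ is maximal. After adding coordinates to $\pi$ and rescaling, we can also assume that $\dim A=\dim Y$ and that $\pi$ is integral and injective on $\sigma$. Then $\pi_*Y$ is a nonzero cycle of top dimension in $A$. By balancing it is a multiple of $A$, and its support lies in $\pi(Y)$.
\end{proof}

\begin{lemma}\label{lem: lineality}
Let $\Sigma$ be a tropical fan of dimension $d$, and let $\Lambda(\Sigma)$ be the intersection of the spaces $L_\sigma$ over all maximal cones. Then $\Sigma$, with its weights, is invariant under translation by $\Lambda(\Sigma)$. Hence $\Lambda(\Sigma)$ is the lineality space, and $\Sigma\simeq\Lambda(\Sigma)\times\Sigma'$ with $\Lambda(\Sigma')=0$.
\end{lemma}

\begin{proof}
Let $0\neq v\in\Lambda(\Sigma)$. If $\tau$ is a cone of codimension one with $v\notin L_\tau$, then all maximal cones containing $\tau$ span $L_\tau+\RR v$. By balancing there are exactly two of them, on opposite sides of $\tau$ and with equal weights.

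Every other non-maximal cone has an image of dimension at most $d-2$ in $V/\RR v$, whereas the images of maximal cones have dimension $d-1$. So for a dense set of $p\in\Sigma$, the line $p+\RR v$ avoids these other cones. Its intersection with $\Sigma$ is then open and closed in the line, and the weight is constant along it. Taking closures gives the result.
\end{proof}

\subsection{The Monge--Amp\`ere operator}

We follow \cite{APW}. A tropical variety $X$ is a weighted balanced space glued from open subsets of canonical compactifications of rational fans. Throughout, $X$ is compact, connected and of dimension $d$. Its open part $X_o$ is open and dense.

A point $x\in X_o$ has a neighborhood identified with a neighborhood of $0$ in a tropical fan $\Sigma_x$, the \emph{local fan} at $x$. The affine functions near $x$ are the restrictions of real affine functions on the ambient space of $\Sigma_x$. A point of $X\setminus X_o$ has a neighborhood of the form $U'\times(R,+\infty]^\kappa$, where $\kappa\geq1$ and $U'$ is a neighborhood of $0$ in a tropical fan of dimension $d-\kappa$.

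A continuous function $u$ is \emph{locally convex} if for every $x$ there is an affine function $l$ such that $u(x)=l(x)$ and $u\geq l$ near $x$. It is \emph{strictly convex at} $x$ if $l$ can be chosen with $u>l$ on a punctured neighborhood of $x$. Sums and maxima of locally convex functions are locally convex.

A \emph{K\"ahler form} $\theta$ is given by piecewise smooth local potentials $h$ that are strictly convex at every point. We denote by $\psh(X,\theta)$ the set of continuous functions $\varphi:X\to\RR$ such that $h+\varphi$ is locally convex for each local potential $h$. Such a function is \emph{$\theta$-piecewise linear} if the functions $h+\varphi$ are affine on the faces of some polyhedral structure. We put $D=\deg(\theta^d)$ and
\[
\MA(\varphi):=D^{-1}(\theta+dd^c\varphi)^d .
\]
The envelope $P_\theta(f)$ of $f\in C^0(X)$ is the upper semicontinuous regularization of the supremum of the $\theta$-psh functions below $f$. The \emph{orthogonality property} says that
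\[
\int_X\big(f-P_\theta(f)\big)\,\MA(P_\theta(f))=0\qquad\text{for all } f\in C^0(X).
\]

We use the following properties of the theory in \cite{APW}. The first two are the usual consequences of multilinearity, Stokes' formula and the Chern--Levine--Nirenberg inequality.

\begin{itemize}
\item[(P1)] $\MA(\varphi)$ is a probability measure on $X$, and it is weakly continuous under uniform convergence of $\varphi$. For $0\leq s\leq1$ we have $\MA((1-s)\varphi)\geq(1-s)^d\,\MA(\varphi)$.
\item[(P2)] If $\varphi-\psi$ is constant on an open set, then $\MA(\varphi)=\MA(\psi)$ there. On an open subset of $X_o$ where $h+\varphi$ is piecewise affine, $D\,\MA(\varphi)=(h+\varphi)^d\cdot X$. If $\varphi$ is piecewise smooth, then $\MA(\varphi)$ is carried by $X_o$.
\item[(P3)] Every $\varphi\in\psh(X,\theta)$ is a uniform limit of $\theta$-piecewise linear elements of $\psh(X,\theta)$ \cite[Theorem A]{APW}.
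\item[(P4)] The family $\psh(X,\theta)$ is uniformly Lipschitz on compact subsets of $X_o$.
\item[(P5)] $P_\theta(f)\in\psh(X,\theta)$ for all $f\in C^0(X)$. If the orthogonality property holds, then \eqref{eq: MA} is solvable for every probability measure with compact support in $X_o$.
\end{itemize}

\subsection{Convexity, gluing and the comparison principle}

\begin{lemma}\label{lem: barycenter}
Let $u$ be locally convex on a star-shaped neighborhood $U$ of $0$ in a tropical fan. Then $u$ is convex on every segment contained in $U$. If $z_1,\dots,z_k\in U\setminus\{0\}$ have sum zero, then
\[
u(0)\leq\frac1k\sum_{i=1}^k u(z_i),
\]
and the inequality is strict if $u$ is strictly convex at $0$.
\end{lemma}

\begin{proof}
Suppose that $u$ is not convex on a segment. After subtracting an affine function and shortening the segment, the maximum of $u$ is attained only at interior points. At the first of these points, a local supporting affine function must be constant along the segment. Then $u$ is maximal on a neighborhood of that point, a contradiction.

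Let $l$ support $u$ at $0$. By convexity on $[0,z_i]$ we have $u(z_i)\geq l(z_i)$, with strict inequality if $l$ supports $u$ strictly. It remains to average over $i$.
\end{proof}

\begin{lemma}\label{lem: gluing}
Let $\varphi\in\psh(X,\theta)$, and assume that $h+\varphi$ is strictly convex at $x\in X_o$, with strictly supporting affine function $l$. Let $u\geq0$ be locally convex on $\Sigma_x$, with $u(0)=0$. Given $\eta>0$ and a neighborhood $U$ of $x$, there exists $\psi\in\psh(X,\theta)$ such that $\varphi\leq\psi\leq\varphi+\eta$, $\psi=\varphi$ outside a compact subset of $U$, and
\[
h+\psi=l+\delta+\vep u\quad\text{near } x,\qquad\text{for some }\delta,\vep>0 .
\]
\end{lemma}

\begin{proof}
Choose a small closed ball $B\subset U$ around $x$ such that $h+\varphi>l$ on $B\setminus\{x\}$. Take $\delta,\vep>0$ so small that $\delta+\vep\max_Bu$ is less than both $\eta$ and the minimum of $h+\varphi-l$ on $\partial B$. Put $\psi=\max(h+\varphi,\,l+\delta+\vep u)-h$ on $B$, and $\psi=\varphi$ elsewhere.
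\end{proof}

The comparison principle follows by the classical argument of Bedford and Taylor \cite{BT}.

\begin{lemma}\label{lem: comparison}
If $\varphi,\psi\in\psh(X,\theta)$, then $\int_{\{\varphi>\psi\}}\MA(\varphi)\leq\int_{\{\varphi>\psi\}}\MA(\psi)$.
\end{lemma}

\begin{proof}
For all but countably many $t>0$, the set $\{\varphi=\psi+t\}$ is null for $\MA(\psi)$. For such $t$, (P1) and (P2) give
\[
1=\int_X\MA(\max(\varphi,\psi+t))\geq\int_{\{\varphi>\psi+t\}}\MA(\varphi)+1-\int_{\{\varphi>\psi+t\}}\MA(\psi).
\]
Now let $t\searrow0$.
\end{proof}

\section{Positive relations on tropical fans}\label{sect: fans}

The \emph{rank} of a positive relation is the dimension of its span. A relation with $k$ vectors has rank at most $k-1$. We will use the following observation twice.

\begin{itemize}
\item[$(*)$] Suppose that rational vectors $c_1,\dots,c_k$ have sum zero and satisfy a linear relation $\sum b_ic_i=0$ whose coefficients are not all equal. Then a nonempty proper subfamily satisfies a linear relation with positive rational coefficients.
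\end{itemize}

Indeed, we can take the $b_i$ rational and replace them by $b_i-\min_jb_j$.

\subsection{Fans of dimension two}

\begin{prop}\label{prop: surface}
A tropical fan $\Sigma\subset V$ of dimension two that contains no line through the origin has a transverse positive relation.
\end{prop}

\begin{proof}
Slice $\Sigma$ by a rational linear hyperplane that contains no ray and meets the interior of a maximal cone. The balancing condition of the slice is a positive relation on $\Sigma$, whose span does not contain $\Sigma$.

Choose a positive relation of least rank $m$, and let $W$ be its span. By the previous paragraph, $\Sigma\not\subset W$. Since $\Sigma$ contains no line through the origin, $m\geq2$. If this relation is transverse we are done, so we assume that
\begin{equation}\label{eq: not transverse}
W\cap L_\sigma\neq0\qquad\text{for every maximal cone }\sigma .
\end{equation}

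\emph{Step 1: the base.} Let $q:V\to V/W$ be the projection. By \eqref{eq: not transverse}, $q(\Sigma)$ is a nonempty finite union of rays. No rational linear form $\lambda$ is positive on all of them, because $\lambda\circ q$ would map $\Sigma$ onto $\RR$ by Lemma \ref{lem: onto}. By Gordan's theorem of the alternative, there are nonzero rational vectors
\[
y_0,\dots,y_r\in q(\Sigma),\qquad y_0+\dots+y_r=0 .
\]
We take $r$ minimal. By $(*)$, the $y_j$ then span a space of dimension $r$.

\emph{Step 2: the fibers.} We claim that $F_j:=\Sigma\cap q^{-1}(y_j)$ is a tropical cycle of dimension one, and that the directions of its edges span $W$.

Choose a rational linear form $\lambda$ with $\lambda(y_j)=1$, and slice $\Sigma$ by $H=\{\lambda\circ q=1\}$. As $\Sigma$ is a fan, the support of this slice is all of $\Sigma\cap H$. The map $q$ takes finitely many values on it, so $F_j$ is a union of connected components of the slice. Hence $F_j$ is a tropical cycle, and its edges are parallel to $W$.

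By Lemma \ref{lem: onto}, $F_j$ is unbounded. The direction of an unbounded edge $\sigma\cap H$ belongs to $\sigma\cap W$. If we add the balancing conditions at all vertices of $F_j$, the bounded edges cancel, and we obtain a positive relation on $\Sigma$ contained in $W$. By minimality of $m$ it spans $W$, which proves the claim.

For $j>r$ we put $y_j=0$, and we let $F_j\subset\Sigma\cap W$ be the one-dimensional tropical fan defined by our relation of rank $m$. The directions of its edges also span $W$. We can therefore choose successively an edge in each of $F_0,\dots,F_{m-1}$ so that their directions form a basis of $W$. Applying Lemma \ref{lem: onto} to the sum map on $F_0\times\dots\times F_{m-1}$, we obtain
\begin{equation}\label{eq: sum}
F_0+\dots+F_{m-1}=q^{-1}(y_0+\dots+y_{m-1}).
\end{equation}
All the polyhedra involved are rational. So every rational point of the right-hand side is a sum of rational points of the $F_j$.

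\emph{Step 3: we have $r\geq m$.} Otherwise the right-hand side of \eqref{eq: sum} is $W$, and there are rational $p_j\in F_j$ with $p_0+\dots+p_{m-1}=0$. Here $p_0\neq0$, as $q(p_0)=y_0$. After discarding the zero vectors we get a positive relation of rank at most $m-1$, a contradiction.

\emph{Step 4: a transverse relation.} Fix a maximal cone $\sigma$ meeting $F_m$. As $m\leq r$, we have $q(L_\sigma)=\RR y_m\neq0$, and $L_\sigma\cap q^{-1}(y_m)$ is an affine line. The curve $F_m$ is not contained in this line, because its edge directions span a space of dimension $m\geq2$. So we can choose a rational point
\[
p_m\in F_m\setminus L_\sigma .
\]
Choose arbitrary rational points $p_j\in F_j$ for $m<j\leq r$. The vector $-(p_m+\dots+p_r)$ belongs to the right-hand side of \eqref{eq: sum}. Hence there are rational $p_j\in F_j$, $0\leq j<m$, such that $p_0+\dots+p_r=0$. This is a positive relation.

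Its span $W'$ has dimension at most $r$, and $q(W')$ has dimension $r$. Thus $q$ is injective on $W'$. If $w\in W'\cap L_\sigma$, then $q(w)=cy_m=q(cp_m)$ for some $c\in\RR$, so $w=cp_m$. Since $p_m\notin L_\sigma$, we get $c=0$. Therefore $W'\cap L_\sigma=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: fans}}

Write $\Sigma=\Lambda(\Sigma)\times\Sigma'$ as in Lemma \ref{lem: lineality}. A transverse relation on $\Sigma'$ is also one on $\Sigma$. So we can assume that $\Lambda(\Sigma)=0$ and $d\geq2$.

Suppose first that $\Sigma$ contains a line through the origin. The rational polyhedral set $\Sigma\cap(-\Sigma)$ then contains a rational vector $v\neq0$. As $\Lambda(\Sigma)=0$, there is a maximal cone $\sigma$ with $v\notin L_\sigma$. Hence $(v,-v)$ is a transverse relation.

For fans containing no such line we argue by induction on $d$, starting from Proposition \ref{prop: surface}. If $d\geq3$, slice $\Sigma$ by a rational linear hyperplane $H$ that contains no ray and meets the interior of a maximal cone. The slice has dimension $d-1$ and contains no line through the origin. By induction it has a positive relation whose span $W\subset H$ meets some $L_{\sigma\cap H}=L_\sigma\cap H$ only at $0$. Then $W\cap L_\sigma=0$. \qed

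\subsection{Atoms without strict convexity}

\begin{coro}\label{cor: atom}
Let $\Sigma\subset V$ be a tropical fan of dimension $d$ that is not a book. Then there exist a positive relation $v_1,\dots,v_k$ and a locally convex function $u\geq0$ on $\Sigma$, linear on the cones of a rational subdivision, such that
\[
u(v_1)=\dots=u(v_k)=0,\qquad u^d\cdot\Sigma=b\,\delta_0\quad\text{with }b>0 .
\]
\end{coro}

\begin{proof}
Assume first that $\dim\Lambda(\Sigma)\leq d-2$. Theorem \ref{thm: fans} gives a positive relation whose span $W$ meets some $L_\sigma$ only at $0$. Choose an integral linear map $\pi:V\to\RR^d$ that vanishes on $W$ and is injective on $L_\sigma$, and put $u=\max(0,\pi_1,\dots,\pi_d)$. We have $\pi_*\Sigma=b\,\RR^d$ with $b>0$, and $\max(0,x_1,\dots,x_d)^d\cdot\RR^d=\delta_0$. The projection formula gives $u^d\cdot\Sigma=b\,\delta_0$.

In the remaining case $\Sigma=\RR^{d-1}\times C$, where $C$ is a one-dimensional fan that is not a circuit. Let $e_i$ be its primitive vectors and $w_i$ its weights. By $(*)$, there is a positive relation on $C$ that involves only a proper subset $I$ of the rays. Let $g$ be the function on $C$ that is linear on each ray, with $g(e_i)=0$ for $i\in I$ and $g(e_i)=1$ otherwise. It is nonnegative, hence locally convex. The function
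\[
u(t,y)=\max(0,t_1,\dots,t_{d-1})+g(y)
\]
vanishes on the relation, and multilinearity gives $b=d\sum_{i\notin I}w_i>0$.
\end{proof}

\section{Proof of Theorem \ref{thm: nowhere dense}}\label{sect: nowhere}

Let $x\in X_o$ be a point such that $\Sigma_x$ is not a book, and take $u$ and $v_1,\dots,v_k$ as in Corollary \ref{cor: atom}. We identify $x$ with $0\in\Sigma_x$ and fix a local potential $h$ near $x$.

Let $\mathcal R$ be the range of $\MA$, and let $\mathcal U$ be an open set of probability measures that meets $\mathcal R$. It suffices to find $\mu\in\mathcal U$ outside the closure of $\mathcal R$.

\emph{Step 1: construction of $\mu$.} By (P1) and (P3), there is a $\theta$-piecewise linear $\varphi\in\psh(X,\theta)$ with $\MA(\varphi)\in\mathcal U$. Replace $\varphi$ by $(1-\tau)\varphi$ with $\tau>0$ small. Then $\varphi$ is still piecewise smooth, $\MA(\varphi)$ is still in $\mathcal U$, and $h+\varphi$ is now strictly convex at $x$. Lemma \ref{lem: gluing} provides $\psi\in\psh(X,\theta)$, equal to $\varphi$ outside a compact subset of $X_o$, such that
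\[
\nu:=\MA(\psi)\in\mathcal U,\qquad h+\psi=l+\delta+\vep u\ \text{ near }x .
\]
By (P2), $\nu$ is carried by $X_o$, and $a:=\nu(\{x\})=\vep^db/D>0$. For small $t>0$, put $z_i=tv_i$ and
\[
\mu:=\nu-a\,\delta_x+\frac ak\sum_{i=1}^k\delta_{z_i}.
\]
This is a probability measure carried by $X_o$, and it tends to $\nu$ as $t\to0$. We fix $t$ so small that $\mu\in\mathcal U$ and that the segments $[0,z_i]$ lie in the neighborhood where $h+\psi=l+\delta+\vep u$.

For a function $f$, put $\Delta(f)=\frac1k\sum_if(z_i)-f(x)$. Since $\sum z_i=0$ and $u(z_i)=0$, we have $\Delta(h+\psi)=0$. By Lemma \ref{lem: barycenter}, $c:=\Delta(h)>0$, and $\Delta(h+\phi)\geq0$ for every $\phi\in\psh(X,\theta)$.

\emph{Step 2: $\mu$ is not in the closure of $\mathcal R$.} Suppose that $\MA(\varphi_j)\to\mu$ with $\varphi_j\in\psh(X,\theta)$. Put $s=a/(2kd)$ and
\[
g_j:=(1-s)\varphi_j-\psi .
\]
After adding a constant to $\varphi_j$ we can assume that $g_j(x)=0$. Near $x$ we have $g_j=(1-s)(h+\varphi_j)+sh-(h+\psi)$, so $\Delta(g_j)\geq sc$. Thus $g_j(z_i)\geq sc$ for at least one $i$. Consider the continuous functions
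\[
\chi_j:=\frac1{sc}\int_0^{sc}\mathbf 1_{\{g_j>r\}}\,dr=\min\Big(1,\max\Big(0,\frac{g_j}{sc}\Big)\Big).
\]
They vanish at $x$, and $\sum_i\chi_j(z_i)\geq1$. Therefore
\begin{equation}\label{eq: gain}
\int_X\chi_j\,d\mu\geq\int_X\chi_j\,d\nu+\frac ak .
\end{equation}
On the other hand, apply Lemma \ref{lem: comparison} to $(1-s)\varphi_j$ and $\psi+r$, and integrate over $r\in(0,sc)$. Together with (P1), this gives
\[
\int_X\chi_j\,d\nu\geq\int_X\chi_j\,\MA((1-s)\varphi_j)\geq(1-s)^d\int_X\chi_j\,\MA(\varphi_j)\geq\int_X\chi_j\,\MA(\varphi_j)-sd .
\]
Combining this with \eqref{eq: gain}, we obtain for every $j$
\begin{equation}\label{eq: gap}
\int_X\chi_j\,d\mu-\int_X\chi_j\,\MA(\varphi_j)\geq\frac a{2k}.
\end{equation}

Since $\mu$ is carried by $X_o$, there is a continuous function $0\leq\zeta\leq1$ with compact support in $X_o$ such that $\int\zeta\,d\mu>1-a/(4k)$. By (P4) and the Arzel\`a--Ascoli theorem, the functions $\zeta\chi_j$ form a relatively compact subset of $C^0(X)$. Hence
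\[
\int_X\chi_j\,\MA(\varphi_j)\geq\int_X\zeta\chi_j\,\MA(\varphi_j)=\int_X\zeta\chi_j\,d\mu+o(1)\geq\int_X\chi_j\,d\mu-\frac a{4k}+o(1).
\]
This contradicts \eqref{eq: gap}. \qed

\section{Orthogonality on books}\label{sect: books}

\subsection{A formula for the Monge--Amp\`ere measure}

For a convex function $g$ on a convex open subset of $\RR^n$, let $M(g)(E)=|\partial g(E)|$ be its Monge--Amp\`ere measure in the sense of Alexandrov. When $n=0$ this is the unit mass. Recall that $M$ is weakly continuous under locally uniform convergence, and that almost every slope supports $g$ at no more than one point \cite[Chapter 1]{Gut}. If $g$ is piecewise affine, then $g^n\cdot\RR^n=n!\,M(g)$.

Let $B=\RR^{d-1}\times C$ be a book, where $C$ has primitive vectors $e_1,\dots,e_k$ and weights $w_1,\dots,w_k$. Put $c_i=w_ie_i$, so that $\sum c_i=0$. If $k=2$, then $B$ is a vector space. In that case (P1)--(P3) show that $D\,\MA(\varphi)=d!\,M(h+\varphi)$ in suitable linear coordinates, and the arguments below apply with this formula in place of \eqref{eq: formula}. We now assume that $k\geq3$.

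We work on charts $U=Q\times C_\rho$, where $Q\subset\RR^{d-1}$ is open and convex and $C_\rho=\{yc_i:0\leq y<\rho,\ 1\leq i\leq k\}$. For a locally convex function $u$ on $U$, put
\[
u_0(t)=u(t,0),\qquad u_i(t,y)=u(t,yc_i)\quad(y\geq0).
\]
These functions are convex by Lemma \ref{lem: barycenter}.

Suppose that $|u|\leq A$. Where $y\leq\rho/2$ and $t$ is at distance at least $\rho/2$ from $\partial Q$, convexity bounds $|\nabla_tu_i|$ and gives an upper bound for $\partial_yu_i$. By Lemma \ref{lem: barycenter} we have $\sum_i\partial_yu_i(t,0^+)\geq0$, which gives a lower bound for $\partial_y u_i$ as well. So after shrinking $U$, all the $u_i$ are $L$-Lipschitz, with $L$ depending only on $A,\rho,k,d$. This holds even if $Q$ is unbounded.

We extend $u_i$ to $Q\times(-\rho,\rho)$ by setting $u_i(t,y)=u_0(t)-Ly$ for $y\leq0$. The extension is convex, since it equals $\inf_{y'\geq0}\big(u_i(t,y')+L|y-y'|\big)$. The measure $M(u_i)$ vanishes on $\{y<0\}$. We regard it as a measure on the $i$-th page of $U$, and we regard $M(u_0)$ as a measure on the spine $Q\times\{0\}$.

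\begin{lemma}\label{lem: formula}
Let $\varphi\in\psh(X,\theta)$ and $u=h+\varphi$. On a chart $U$ as above, for all sufficiently large $L$,
\begin{equation}\label{eq: formula}
D\,\MA(\varphi)=d!\,\Big(\sum_{i=1}^kM(u_i)-kL\,M(u_0)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The constant $L$ can be chosen uniformly along a uniformly convergent sequence of potentials. By (P1), (P3) and the continuity of $M$, we can therefore assume that $u$ is piecewise affine.

Let $B^-=\RR^{d-1}\times(-C)$, and let $\Pi_i=\RR^{d-1}\times\RR e_i$, with weight $w_i$. As cycles, $\sum_i\Pi_i=B+B^-$. No two of the $e_i$ are proportional, because $C$ is a circuit and $k\geq3$. So the extended functions $u_i$ define a single piecewise affine function $\tilde u$ on the union of the $\Pi_i$ near the spine.

The lattice coordinate along $e_i$ is $w_iy$, which gives $\tilde u^d\cdot\Pi_i=d!\,M(u_i)$. On $B^-$, the function $\tilde u$ is the sum of $u_0(t)$ and of a function on $-C$ whose divisor is $kL\,\delta_0$. Hence $\tilde u^d\cdot B^-=d!\,kL\,M(u_0)$. Formula \eqref{eq: formula} follows from (P2) and from linearity in the cycle.
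\end{proof}

\begin{prop}\label{prop: books}
Assume that all local fans of $X_o$ are books, and let $\varphi\in\psh(X,\theta)$. Then:\\
(i) $\MA(\varphi)$ is carried by $X_o$;\\
(ii) if $\Omega\subset X_o$ is open and $\MA(\varphi)(\Omega)>0$, then $h+\varphi$ is strictly convex at some point of $\Omega$.
\end{prop}

\begin{proof}
(i) Let $N=U'\times(R,+\infty]^\kappa$ be a small neighborhood of a point at infinity, with $h$ bounded on $N$. The product of $\RR^\kappa$ with the fan containing $U'$ is a local fan of $X_o$, hence a book. So we can take $N\cap X_o$ to be a chart as above, in which the coordinates $x_1,\dots,x_\kappa$ that tend to infinity are coordinates on $Q$. When $k=2$, it is instead a convex open subset of $\RR^d$.

Choose $\theta$-piecewise linear $\varphi_j\to\varphi$ as in (P3), and $A$ such that $|h+\varphi_j|\leq A$ on $N$. On a smaller neighborhood $N'$, the functions $h+\varphi_j$ are $L$-Lipschitz on each page, uniformly in $j$. They are convex and bounded in $x_1\in(R,+\infty)$, so their slopes in this variable are at most $2A/(T-R)$ in absolute value where $x_1>T$. By (P2), $\MA(\varphi_j)$ has no mass at infinity. Dropping the negative term in \eqref{eq: formula} and bounding the volumes of the gradient images, we get
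\[
\MA(\varphi_j)\big(N'\cap\{x_1>T\}\big)\leq\frac{K}{T-R},
\]
with $K$ independent of $j$ and $T$. The set on the left is open in $X$, so the same bound holds for $\MA(\varphi)$. Letting $T\to\infty$ shows that $N'\cap\{x_1=+\infty\}$ has no mass. The same applies to $x_2,\dots,x_\kappa$.

(ii) Choose a chart $U\subset\Omega$ of positive mass on which \eqref{eq: formula} holds, and put $u=h+\varphi$. If the interior of the $i$-th page has positive mass, then some slope supports $u_i$ at exactly one point, which lies in that interior. The function $u$ is strictly convex there.

Otherwise the spine has positive mass. Almost every $\tau\in\partial u_0(Q)$ supports $u_0$ at a single point $t_\tau$. The set of $s$ such that $(\tau,s)\in\partial u_i(t_\tau,0)$ is an interval $[-L,s_i(\tau)]$. By Fubini's theorem and \eqref{eq: formula},
\[
0<D\,\MA(\varphi)(Q\times\{0\})=d!\int_{\partial u_0(Q)}\sum_{i=1}^ks_i(\tau)\,d\tau .
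\]
So we can fix such a $\tau$ with $\sum_is_i(\tau)>0$. Choose numbers $\eta_i<s_i(\tau)$ with $\sum_i\eta_i=0$. Since $\sum c_i=0$ is the only linear relation among the $c_i$, there is a linear form $\eta$ with $\eta(c_i)=\eta_i$ for all $i$. The affine function
\[
l(t,z)=u_0(t_\tau)+\tau\cdot(t-t_\tau)+\eta(z)
\]
satisfies $u-l\geq(s_i(\tau)-\eta_i)\,y$ on the $i$-th page. On the spine, $u>l$ except at $t_\tau$. Hence $u$ is strictly convex at $(t_\tau,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

The implication (ii)$\Rightarrow$(i) is (P5). Probability measures with compact support in $X_o$ are dense among all probability measures on $X$, so (i)$\Rightarrow$(iii) follows from Theorem \ref{thm: nowhere dense}.

Assume (iii). Let $f\in C^0(X)$ and $\varphi=P_\theta(f)$. If $\MA(\varphi)$ charged the open set $\{\varphi<f\}$, then Proposition \ref{prop: books} would give a point $x\in X_o$ in this set at which $h+\varphi$ is strictly convex. Lemma \ref{lem: gluing}, applied with $u=0$ and with $U$ and $\eta$ small, would then produce $\psi\in\psh(X,\theta)$ such that $\psi\leq f$ and $\psi(x)>\varphi(x)$. This contradicts the definition of $\varphi$, and (ii) follows. \qed

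\section{Further applications}\label{sect: appl}

\subsection{Tropical manifolds}

\begin{coro}\label{cor: manifolds}
Assume that every local fan of $X_o$ is the Bergman fan of a matroid. Then \eqref{eq: MA} is solvable for all probability measures with compact support in $X_o$ if and only if $X_o$ is locally the product of $\RR^{d-1}$ and a matroidal curve.
\end{coro}

\begin{proof}
The star of a Bergman fan along a cone of codimension one, taken modulo the span of that cone, is a matroidal curve. So a Bergman fan that is a book is the product of $\RR^{d-1}$ and a matroidal curve. Conversely, such a product is a book. The statement now follows from Theorem \ref{thm: main}.
\end{proof}

\subsection{Tropicalizations}

In \cite[Theorem E]{APW} it is shown that, on a suitable tropicalization of a Calabi--Yau variety, a tropical solution for the Calabi--Yau measure recovers the non-Archimedean potential. This makes it natural to look for tropicalizations on which \eqref{eq: MA} is always solvable. They occur only in a very special situation.

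\begin{coro}\label{cor: trop}
Let $Y\subset\GG_m^n$ be an irreducible closed subvariety of dimension $d$ over an algebraically closed valued field. Let $(X,\theta)$ be a compact tropical K\"ahler variety with $X_o=\Trop(Y)\subset\RR^n$. Unless $Y$ is isomorphic to the product of $\GG_m^{d-1}$ and a curve, the range of $\MA$ on $X$ is nowhere dense.
\end{coro}

\begin{proof}
By Theorem \ref{thm: nowhere dense}, we can assume that all local fans are books. We use that $\Trop(Y)$ is connected of dimension $d$, and that tropicalization commutes with homomorphisms of tori \cite[Chapter 3]{MS}.

Let $S\subset X_o$ be the set of points whose local fan is not a vector space. It is closed and locally coincides with a spine, so its connected components are affine subspaces of dimension $d-1$. If $S$ is empty, then $X_o$ is an affine subspace.

Otherwise, each component $\Omega$ of $X_o\setminus S$ is an open subset of an affine subspace $A$ of dimension $d$, and its boundary lies in $S$. Near each boundary point, $\Omega$ contains a page. Hence the components of $S$ that meet $\partial\Omega$ are hyperplanes of $A$. They are disjoint, and so they are parallel. Thus $\Omega$ is a slab or a half-space of $A$. By connectedness, all components of $S$ are parallel.

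In both cases $\Trop(Y)$ is invariant under a rational subspace of dimension $d-1$. Let $p:\GG_m^n\to\GG_m^{n-d+1}$ be the quotient by the corresponding subtorus. The closure $Y'$ of $p(Y)$ has a one-dimensional tropicalization, so it is an irreducible curve. Then $p^{-1}(Y')\simeq\GG_m^{d-1}\times Y'$ is irreducible of dimension $d$ and contains $Y$, so it equals $Y$.
\end{proof}

In characteristic zero, a smooth projective variety with trivial canonical bundle is not uniruled. So if $Y$ is an open subset of such a variety and $d\geq2$, then a generic measure admits no solution, whatever the embedding and the K\"ahler form. This does not decide whether the Calabi--Yau measure itself admits a solution on a given tropicalization.

\end{document}
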